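# Small exotic genus-2 Lefschetz fibrations from the 3-chain and lantern relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Baykur and Korkmaz that exotic copies of $\mathbb{CP}^2\#p\,\overline{\mathbb{CP}}{}^2$ for $7\le p\le 9$, and of $3\mathbb{CP}^2\#q\,\overline{\mathbb{CP}}{}^2$ for $12\le q\le 19$, carry decomposable genus-2 Lefschetz fibrations. Both small building blocks follow in a few lines from the 3-chain and lantern relations. Simple connectivity follows from the braid relation, with no group presentation or homology calculation. The same method gives a positive factorization of type $(6,7)$ and a decomposable example with $q=11$.

## 1. Introduction

**Theorem 1** (Baykur–Korkmaz [BK, Theorem 1]). *There exist decomposable genus-2 Lefschetz fibrations whose total spaces are minimal symplectic 4-manifolds homeomorphic but not diffeomorphic to $\mathbb{CP}^2\#p\,\overline{\mathbb{CP}}{}^2$ for $p=7,8,9$, and to $3\mathbb{CP}^2\#q\,\overline{\mathbb{CP}}{}^2$ for $q=12,\dots,19$.*

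Here *decomposable* means a fiber sum of two nontrivial Lefschetz fibrations. A genus-2 fibration has *type* $(n,s)$ if it has $n$ nonseparating and $s$ separating vanishing cycles. The proof has two substantial tasks: to construct blocks of types $(4,3)$ and $(6,2)$, and to glue them so that the result is simply connected.

### Previous proofs

Baykur and Korkmaz obtain their $(4,3)$ block by rewriting the 40-letter 4-chain relation until three 12-letter subwords can be replaced by separating twists. Their $(6,2)$ block is Matsumoto's [M]. They draw the vanishing cycles, read off and simplify presentations of the fundamental groups of the blocks, and then compute the effect of the gluing maps on homology.

There are other routes to the $(4,3)$ block.

- Xiao [X] constructed one by algebraic geometry. Its monodromy was computed from branched-cover descriptions by Szabó [S] and later by Akhmedov [A]. Akhmedov and Monden [AM] used Xiao's and Matsumoto's fibrations to build small exotic 4-manifolds with $b^+=1$.
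- Hamada found a $(4,3)$ factorization with simpler curves, stated in [N]. Huang [Hu] derives it from the 4-chain relation in about twenty rewriting steps. He also proves that the fibrations of Baykur–Korkmaz, Hamada and Xiao are isomorphic.

Beyond Theorem 1, Nakamura [N] realized $q=11$ by a lantern substitution in a triple fiber sum. Szabó [S] obtained a factorization of type $(6,7)$ by computing the monodromy of another of Xiao's fibrations.

### What is new

The contribution is a simpler proof of both tasks.

1. **Both blocks come from one short computation** (Section 3). We write the 3-chain relation as a few positive twists times a product of powers of three commuting twists. The lantern relation then makes this product positive. No small fibration is quoted, and no vanishing cycle has to be drawn.
2. **Simple connectivity uses only two vanishing cycles from each of two blocks** (Section 4). One gluing works for all pairs of blocks. Their fundamental groups are never computed, and no sections are needed.

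Section 6, which is not needed for Theorem 1, continues the computation one step further. It gives a short derivation of a $(6,7)$ factorization, and the following statement, which Baykur and Korkmaz expected [BK, §5.2].

**Theorem 2.** *Theorem 1, including decomposability, also holds for $q=11$.*

I have not seen the decomposable version in print. I do not claim that the blocks constructed here differ from the known ones up to isomorphism.

The fiber-sum strategy and the final identification of the manifolds follow [BK]. Three curves related by powers of $t_1^2t_3$, like those in our $(4,3)$ word, already occur in theirs. Combining chain and lantern relations with cancellation is an established technique; see [Ha, BH].

## 2. Conventions and standard facts

Let $\Sigma$ be the closed oriented surface of genus 2. A *curve* is an isotopy class of essential simple closed curves. We use the same letter for a curve and for its right-handed Dehn twist, and we compose from right to left. Thus ${}^{f}c=fcf^{-1}$ denotes both the image of $c$ under a mapping class $f$ and the twist about that image.

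A *chain* is a sequence of distinct curves in which consecutive curves meet once and the others are disjoint. Fix the standard chain $c_1,\dots,c_5$. The complement of $c_1\cup\dots\cup c_4$ is a disk.

A *triad* is a triple of distinct, disjoint, nonseparating curves. If $(a,x,b)$ is a chain, its regular neighborhood is a two-holed torus whose complement is an annulus. If $z$ is the core of that annulus, then $(a,b,z)$ is a triad.

We use the following textbook relations [FM].

- **Braid.** Disjoint twists commute. If $u,v$ meet once, then $uvu=vuv$, that is, ${}^{uv}u=v$.
- **2-chain.** Every separating twist equals $(uv)^6$ for some nonseparating $u,v$.
- **3-chain.** For $a,x,b,z$ as above, $(axb)^4=z^2$.
- **Lantern.** Let $w$ be a nonperipheral curve in a four-holed sphere. The product of the four boundary twists equals $cdw$ for some curves $c,d$ in it. The curves $c,d,w$ induce the three different partitions of the boundary circles into two pairs.
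- **Hyperelliptic.** The word $H=(c_1c_2c_3c_4c_5^2c_4c_3c_2c_1)^2$ equals $1$.

A *relator* is a nonempty word $R$ in right-handed twists that equals $1$ in the mapping class group. It determines a relatively minimal Lefschetz fibration $X_R\to S^2$ whose vanishing cycles are the letters of $R$. Concatenation of relators corresponds to fiber sum. We use the same general results on 4-manifolds as [BK].

**(F1)** $X_R$ is symplectic. The map $\pi_1(\Sigma)\to\pi_1(X_R)$ is onto and kills the vanishing cycles. Each component of a reducible fiber has square $-1$ [GS, Chapters 8 and 10].

**(F2)** If $R$ has type $(n,s)$, then $e(X_R)=n+s-4$ and $\sigma(X_R)=-(3n+s)/5$ [M].

**(F3)** A fiber sum of two nontrivial relatively minimal Lefschetz fibrations of positive genus is minimal [U]; see also [B]. A minimal symplectic 4-manifold contains no smoothly embedded sphere of square $-1$ [T, L].

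**(F4)** A closed simply connected smooth 4-manifold with odd indefinite intersection form is homeomorphic to $b^+\mathbb{CP}^2\#\,b^-\overline{\mathbb{CP}}{}^2$ [F].

## 3. The blocks

Write $S_m$ for any product of $m$ right-handed twists about separating curves. The curves may change from one occurrence to the next. Conjugates of separating twists are separating twists, so we may always rewrite $fS_m$ as $S_mf$.

**Lemma 3.** *For every triad $(u,v,w)$ there is a triad $(u,v,y)$ with*
$$u^2v^2w^{-1}=S_1\,y .$$

*Proof.* Cutting $\Sigma$ along $u$ and $v$ gives a four-holed sphere with boundary circles $u_\pm,v_\pm$, in which $w$ is nonperipheral. The lantern relation gives $u^2v^2w^{-1}=cd$.

A nonperipheral curve in this sphere separates $\Sigma$ exactly when it induces the partition $\{u_+,u_-\},\{v_+,v_-\}$. Since $w$ is nonseparating, exactly one of $c,d$ separates. Call the other one $y$. Then $(u,v,y)$ is a triad, and $cd$ has the form $S_1y$ or $yS_1$. The latter can be rewritten as $S_1y$. ∎

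Let $(a,b,z)$ be any triad. Apply Lemma 3 and square the result:
$$a^4b^4z^{-2}=S_2\,y^2 . \tag{1}$$
Multiply on the right by $a^2b^{-1}$, and apply Lemma 3 to the triad $(y,a,b)$:
$$a^6b^3z^{-2}=S_2\cdot y^2a^2b^{-1}=S_3\,y' . \tag{2}$$
Both $y$ and $y'$ are nonseparating.

Call a relator *adapted* to a chain $(a,x,b)$ if its letters include $x$ and ${}^{a^kb}x$ for some integer $k$.

**Proposition 4.** *Every chain $(a,x,b)$ has adapted relators of types $(6,2)$, $(4,3)$ and $(16,2)$.*

*Proof.* Put $\delta=axb$, so that $\delta^4=z^2$. The braid relations give ${}^\delta a=x$ and ${}^\delta x=b$. Hence
$$(a\delta)^3=a\cdot{}^{\delta}a\cdot{}^{\delta^2}a\cdot\delta^3=\delta^4=z^2 .$$
Conjugating $\delta^4=z^2$ by $a^{-1}$, and $(a\delta)^3=z^2$ by $a^{-2}$, gives two familiar forms of the 3-chain relation:
$$(x\cdot ab)^4=z^2,\qquad (x\cdot a^2b)^3=z^2. \tag{3}$$

In any group,
$$(x\psi)^m=x_0x_1\cdots x_{m-1}\,\psi^m,\qquad\text{where } x_i=\psi^ix\psi^{-i}. \tag{4}$$
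Take $\psi=ab$ and $\psi=a^2b$ in turn. By (3), (1) and (2),
$$
\begin{aligned}
1&=x_0x_1x_2x_3\cdot a^4b^4z^{-2}=x_0x_1x_2x_3\,S_2\,y^2 &&(\psi=ab),\\
1&=x_0x_1x_2\cdot a^6b^3z^{-2}=x_0x_1x_2\,S_3\,y' &&(\psi=a^2b).
\end{aligned}
$$
These are relators of types $(6,2)$ and $(4,3)$. They are adapted because they contain $x_0$ and $x_1$. Expanding one separating twist of the second relator by the 2-chain relation gives an adapted relator of type $(16,2)$. ∎

## 4. Simple connectivity

**Lemma 5.** *Suppose that a relator $R$ contains the letters $c_1,c_2,c_3,c_4$, or that it is adapted to both $(c_2,c_3,c_4)$ and $(c_3,c_2,c_1)$. Then $X_R$ is simply connected.*

*Proof.* Call a curve on the fiber *dead* if it is null-homotopic in $X_R$. The letters of $R$ are dead. The curves $c_1,\dots,c_4$, joined to a base point, generate $\pi_1(\Sigma)$. By (F1), it suffices to show that these four curves are dead. This settles the first case.

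If $c$ is dead, then any curve $d$ is freely homotopic in $X_R$ to ${}^{c}d$, because twisting only inserts copies of the loop $c$ or its inverse into $d$. So twists about dead curves, and their inverses, take dead curves to dead curves.

In the second case, the curves
$$c_3,\qquad {}^{c_2^kc_4}c_3,\qquad c_2,\qquad {}^{c_3^lc_1}c_2$$
are dead for some $k,l$. Untwisting along $c_2$ and $c_3$ shows that ${}^{c_4}c_3$ and ${}^{c_1}c_2$ are dead. Hence so are ${}^{c_3c_4}c_3=c_4$ and ${}^{c_2c_1}c_2=c_1$. ∎

## 5. Proof of Theorem 1

By Proposition 4, choose

- relators $A,B,C$ of types $(4,3),(6,2),(16,2)$ adapted to $(c_2,c_3,c_4)$;
- relators $A',B'$ of types $(4,3),(6,2)$ adapted to $(c_3,c_2,c_1)$.

The hyperelliptic relator $H$ has type $(20,0)$. Form the following products.

| $R$ | type $(n,s)$ | $(b^+,b^-)$ |
|---|---|---|
| $AA'$ | $(8,6)$ | $(1,7)$ |
| $AB'$ | $(10,5)$ | $(1,8)$ |
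| $BB'$ | $(12,4)$ | $(1,9)$ |
| $AA'A$ | $(12,9)$ | $(3,12)$ |
| $AA'B$ | $(14,8)$ | $(3,13)$ |
| $BB'A$ | $(16,7)$ | $(3,14)$ |
| $BB'B$ | $(18,6)$ | $(3,15)$ |
| $CA'$ | $(20,5)$ | $(3,16)$ |
| $CB'$ | $(22,4)$ | $(3,17)$ |
| $HA$ | $(24,3)$ | $(3,18)$ |
| $HB$ | $(26,2)$ | $(3,19)$ |

Each fibration is decomposable by construction, so $X_R$ is a minimal symplectic manifold by (F1) and (F3). It is simply connected by Lemma 5. Therefore (F2) gives
$$b^+=\frac{n+2s}{5}-3,\qquad b^-=\frac{4n+3s}{5}-3,$$
which is the last column of the table.

Since $s>0$, there is a fiber component of square $-1$, so the intersection form is odd. By (F4), $X_R$ is homeomorphic to $b^+\mathbb{CP}^2\#\,b^-\overline{\mathbb{CP}}{}^2$.

A diffeomorphism between these manifolds would preserve orientation, because their common signature is nonzero. It would therefore give a smooth sphere of square $-1$ in $X_R$, contradicting (F3). ∎

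## 6. Supplement: type $(6,7)$ and the case $q=11$

The blocks above use $\psi=ab$ and $\psi=a^2b$. We now take $\psi=a^3b$.

**Proposition 6.** *Every chain $(a,x,b)$ has an adapted relator of type $(6,7)$.*

*Proof.* Apply Lemma 3 to $(a,b,z)$, and then apply (2) to the triad $(a,y,b)$:
$$a^{12}b^4z^{-3}=(a^2b^2z^{-1})^3\,a^6b^{-2}=S_3\cdot a^6y^3b^{-2}=S_6\,y_1, \tag{5}$$
where $y_1$ is nonseparating.

Next put $h=xabx=xbax$. The braid relations give
$$ha=xb\,axa=xbx\,ax=bh,$$
and symmetrically $hb=ah$. Since $(abx)^2=abh$, the first relation in (3) gives $z^2=(abx)^4=a^2b^2h^2$. Hence
$$(hb)^2=ab\,h^2=z^2a^{-1}b^{-1}. \tag{6}$$

Let $g=a^{-1}x$. The braid relations also give $hb=xaxbx$ and $x^2ax=axa^2$, so
$$g(hb)g^{-1}=a^{-1}\,x^2ax\,ba=x\,a^3b .$$
Put $u={}^ga$ and $v={}^gb$. As $g$ fixes $z$, the triple $(u,v,z)$ is a triad. Conjugating (6) by $g$ and squaring gives
$$(x\cdot a^3b)^4=z^4u^{-2}v^{-2}.$$

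Now use (4) with $\psi=a^3b$, followed by (5) and Lemma 3:
$$1=x_0x_1x_2x_3\cdot a^{12}b^4z^{-3}\cdot u^2v^2z^{-1}=x_0x_1x_2x_3\;S_6\,y_1\;S_1\,y_2 ,$$
where $y_2$ is nonseparating. This is an adapted relator of type $(6,7)$. ∎

*Proof of Theorem 2.* Let $D$ be a relator of type $(6,7)$ adapted to $(c_2,c_3,c_4)$. Then $DA'$ is decomposable of type $(10,10)$, and $X_{DA'}$ is simply connected by Lemma 5. It has $(b^+,b^-)=(3,11)$, and the argument of Section 5 applies unchanged. ∎

## References

[A] A. Akhmedov, *Xiao's genus-two fibration: branched covers and braid monodromy*, arXiv:2609.17634.

[AM] A. Akhmedov and N. Monden, *Genus two Lefschetz fibrations with $b_2^+=1$ and $c_1^2=1,2$*, Kyoto J. Math.; arXiv:1509.01853.

[B] R. İ. Baykur, *Minimality and fiber sum decompositions of Lefschetz fibrations*, Proc. Amer. Math. Soc. 144 (2016); arXiv:1407.5351.

[BH] R. İ. Baykur and N. Hamada, *Lefschetz fibrations with arbitrary signature*, arXiv:2010.11916.

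[BK] R. İ. Baykur and M. Korkmaz, *Small Lefschetz fibrations and exotic 4-manifolds*, Math. Ann. 367 (2017); arXiv:1510.00089.

[F] M. Freedman, *The topology of four-dimensional manifolds*, J. Differential Geom. 17 (1982), 357–453.

[FM] B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[GS] R. Gompf and A. Stipsicz, *4-Manifolds and Kirby Calculus*, Graduate Studies in Mathematics 20, AMS, 1999.

[Ha] N. Hamada, *Sections of the Matsumoto–Cadavid–Korkmaz Lefschetz fibration*, arXiv:1610.08458.

[Hu] E. Huang, *Equivalent genus-2 factorizations of type (4,3)*, arXiv:2602.20451.

[L] T.-J. Li, *Smoothly embedded spheres in symplectic 4-manifolds*, Proc. Amer. Math. Soc. 127 (1999), 609–613.

[M] Y. Matsumoto, *Lefschetz fibrations of genus two: a topological approach*, in Topology and Teichmüller Spaces (Katinkulta, 1995), World Scientific, 1996, 123–148.

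[N] K. Nakamura, *Geography of genus 2 Lefschetz fibrations*, arXiv:1811.03708.

[S] Z. Szabó, *The monodromy of Xiao's genus-two fibrations in degrees 3, 4 and 5*, arXiv:2609.34042.

[T] C. H. Taubes, *SW ⇒ Gr: from the Seiberg–Witten equations to pseudo-holomorphic curves*, J. Amer. Math. Soc. 9 (1996), 845–918.

[U] M. Usher, *Minimality and symplectic sums*, Int. Math. Res. Not. (2006); arXiv:math/0606543.

[X] G. Xiao, *Surfaces fibrées en courbes de genre deux*, Lecture Notes in Mathematics 1137, Springer, 1985.
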